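\documentclass[aps,prd,nofootinbib,floatfix,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\lp}{\lambda'}
\newcommand{\lpp}{\lambda''}
\newcommand{\dg}{$^\dagger$}

\begin{document}

\title{\Large Nucleon decay from heavy-flavor couplings in the R-parity violating MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the one-loop nucleon decay amplitudes generated by the couplings $\lp$ together with
the charm and top couplings $\lpp_{2np}$, $\lpp_{3np}$. They are finite and, up to terms
proportional to the up-quark mass, independent of the renormalization scheme. They bound 150 of
the 162 products concerned, of which the latest tree-level analysis covered six. For a reference
spectrum at 1~TeV, 141 of these bounds lie below $10^{-13}$, and a chargino loop improves on
earlier estimates by up to five orders of magnitude. If the couplings originate near the
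unification scale, all 243 products $|\lp\lpp|$ lie below $2\cdot10^{-12}$ for this spectrum,
barring fine cancellations.
\end{abstract}

\maketitle

\section{Introduction}

The longevity of matter is an accident of the field content of the Standard Model (SM), and this
accident does not survive in the Minimal Supersymmetric Standard Model (MSSM). With R-parity
violation (RpV) \cite{Barbier}, the superpotential may contain
\begin{equation}\label{eq:W}
W_{\rm RpV}=\lp_{ljk}\,L_l\cdot Q_j\,D^c_k
+\tfrac12\lpp_{mnp}\,\varepsilon_{\alpha\beta\gamma}\,U^{c\,\alpha}_mD^{c\,\beta}_nD^{c\,\gamma}_p\,,
\qquad \lpp_{mnp}=-\lpp_{mpn}\,.
\end{equation}
The 27 couplings $\lp$ break lepton number $L$ and the nine couplings $\lpp$ break baryon number
$B$, so that there are 243 products to constrain. Those with suitable light-flavor indices induce
nucleon decay by squark exchange, conserving either $B-L$ \cite{HK} or $B+L$ \cite{Vissani}.
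Chamoun, Domingo and Dreiner \cite{CDD} analyzed these tree-level processes with lattice matrix
elements. Their limits from decays into a meson and a lepton involve 45 products, only six of
which have $m\neq1$.

Charged currents give access to heavier flavors at loop level \cite{CRS,SV,CHL,BP}. Smirnov and
Vissani \cite{SV} counted couplings and loop factors for all the products. They estimated
$|\lp\lpp|\lesssim10^{-9}$, or $10^{-11}$ when squark flavor mixing generated by running from the
Planck scale is included. To our knowledge these are still the reference values for most products.
The charged-current correction to the $\lpp$ vertex was later calculated for two heavy flavors by
Faroughy, Prabhu and Zheng \cite{FPZ}, who applied it to $LLE^c$ couplings and three-lepton final
states. Heavy-flavor operators have also been bounded in the SM effective field theory (EFT)
through their renormalization \cite{Alonso,Gisbert,LMZ}, a method which does not supply the loops
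of superpartners. Ref.~\cite{CDD} left loop-induced limits aside. It objected that they depend on
the renormalization conditions for the RpV couplings, and that a consistent treatment needs a
one-loop matching.

We perform this matching for $m=2,3$ and show that the objection has a negligible effect there.
Besides the known vertex correction, we find box diagrams, an $F$-term contribution and a chargino
loop whose flavor structure is absent from Ref.~\cite{SV}. The resulting bounds cover 150 products.
For 117 of them we identify a channel in which the one-loop amplitude is complete up to power
corrections. For the other 33 we must assume that an uncalculated term does not cancel the
calculated one. We also express the hadronic constant of the derivative operators, so far taken
from dimensional analysis \cite{LMW,LMZ}, through a quantity known from the lattice. The products
that remain are bounded at leading-logarithmic accuracy, for couplings specified at a high scale.

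Sec.~\ref{sec:match} contains the matching and the hadronic input, and Sec.~\ref{sec:bounds} the
bounds. The Feynman rules and the loop calculations are collected in two appendices.

\section{Matching the RpV contributions at one loop}\label{sec:match}

\subsection{Low-energy Operators}

We use two-component spinors \cite{DHM}. The fields $u_i,d_i,\nu_l,e_l$ are left-handed,
$u_R=u^{c\dagger}$ and $d_R=d^{c\dagger}$ are right-handed, and $\bar\nu=\nu^\dagger$. We write
$u=u_1$, $d=d_1$, $s=d_2$, and reserve the index $a=1,2$ for light down-type quarks. The couplings
are defined in the quark mass basis, with $Q_j=(V^*_{ij}u_i,\,d_j)$ and $V$ the CKM matrix.
Operators are abbreviated as
\begin{equation}
[q_1q_2][q_3\ell]\equiv\varepsilon_{\alpha\beta\gamma}(q_1^\alpha q_2^\beta)(q_3^\gamma\ell)\,.
\end{equation}

The squarks have a common soft mass $M$ and flavor-universal $A$-terms. Their left-right mixing
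is set by $X_u=A_u-\mu^*\cot\beta$ and $X_d=A_d-\mu^*\tan\beta$. Bilinear and soft RpV terms vanish
at the scale $M$. We take $v=174$~GeV and keep, for each flavor structure, the leading order in
$v/M$. Down-squark exchange then gives the known tree-level terms
\begin{equation}\label{eq:tree}
{\cal L}_0=\frac{\lambda''^*_{mnk}\lp_{ljk}}{M^2}\,[u_{Rm}d_{Rn}][d_j\nu_l-V^*_{ij}u_ie_l]
-\frac{m_{d_j}X_d}{M^4}\,\lambda''^*_{mnj}\lambda'^*_{ljk}\,[u_{Rm}d_{Rn}][d_{Rk}\bar\nu_l]\,.
\end{equation}
We study the decays mediated by operators with at least one up quark. These are the modes with a
positive lepton or an (anti)neutrino. For $m=2,3$ they receive no tree-level contribution.

\subsection{Classifying the Diagrams}\label{sec:class}

Let $m=2,3$ and follow the lines that carry baryon number, whether quarks or squarks. The $\lpp$
vertex absorbs three of them, $u_m$, $d_n$ and $d_p$. In a $(B-L)$-conserving amplitude the $\lp$
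vertex absorbs $Q_j$ and emits $d_k$. In a $(B+L)$-conserving amplitude it absorbs $d_k$ and emits
$Q_j$. Flavor changes only where a \emph{charged line} is attached, by which we mean a $W$, a
charged Goldstone or Higgs boson, or a chargino.

At least one such attachment is needed. If the leg $u_m$ is fed by an external quark or by the
emitted $d_k$, that line must change flavor. If it is fed by the emitted $Q_j$, the external up
quark must end on a down-type leg. The charged line cannot simply turn into the external lepton
through lepton--chargino mixing. Its one remaining vertex would have to convert $u_m$, which leaves
three down-type quarks. Hence the charged line closes the loop, and all other couplings are of
tree-level type.

If both ends lie on the same line, the graph is a $u$--$u_m$ self-energy, to which we return below.
Otherwise the destination of the emitted line defines four classes.
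\begin{itemize}
\item[I.] ($B-L$) The emitted $d_k$ feeds $d_p$, so $k=p$, and an external $d_a$ is converted into
$u_m$. The other end of the charged line lies (a) on the $d_n$ line, or (b) on the $Q_j$ or lepton
line. In case (b), $d_{Rn}$ is external and the lepton is a neutrino.
\item[II.] ($B-L$) The emitted $d_k$ is converted into $u_m$. The other end lies (a) on the $Q_j$
or lepton line, which requires $\{n,p\}=\{1,2\}$, or (b) on the $d_n$ or $d_p$ line.
\item[III.] ($B+L$) The emitted $d_j$ feeds $d_p$, so $j=p$, and an external $d_a$ is converted
into $u_m$. The external up quark is converted into (a) $d_n$ or (b) $d_k$.
\item[IV.] ($B+L$) The emitted $Q_j$ feeds $u_m$. The up quark is converted into one of
$d_n,d_p,d_k$, and the other two are external.
\end{itemize}
Classes Ib and IV lead to operators with a derivative, whose nucleon-to-meson matrix elements have
not been computed on the lattice. They can often be avoided by the choice of channel:
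\begin{itemize}
\item Class Ib is absent from all charged-lepton modes, from all modes if $n=3$, and from the pion
modes if $n=2$.
\item Class IV enters a pion mode only if two of the indices $n,p,k$ equal 1. It enters a kaon mode
only if both 1 and 2 occur among them.
\end{itemize}

\paragraph{Scheme independence --} In the channels considered, the tree-level amplitude vanishes for
all values of $\lp$, $\lpp_{2np}$ and $\lpp_{3np}$. Counterterms therefore enter at one loop only
through $\delta\lpp_{1np}\propto\lpp_{mnp}$ and through the mixing of $u_{Rm}$ with $u_R$. Both
produce an operator containing $u_R$, as does the $u$--$u_m$ self-energy.

For $m_u=0$ and $\lpp_{1np}=0$, the Lagrangian is invariant under a rephasing of the superfield
$U^c_1$, which forbids such an operator. In any scheme that respects this symmetry, as minimal and
on-shell subtraction do, these terms are proportional to $m_u$. The other graphs need no
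counterterm. They are finite and take the same value in all these schemes. We quantify the residual
ambiguity in Sec.~\ref{sec:approx}.

\subsection{Wilson Coefficients}

The graphs are evaluated in Appendix~\ref{ap:loops}. With $m_H$ the charged-Higgs mass, the results
involve
\begin{gather}
\xi^a_{mn}=\frac{m_{u_m}m_{d_n}V_{ma}V^*_{un}}{16\pi^2v^2}\,,\qquad
\rho_{mn}(z)=\frac{z}{(z+m_{u_m}^2)(z+m_{d_n}^2)}
\left[\frac{3m_W^2}{z+m_W^2}+\frac{m_H^2}{z+m_H^2}\right],\label{eq:rho}\\
F_{mn}=\int_0^\infty\!dz\,\rho_{mn}(z)\,,\qquad
\tilde F_{mn}=\int_0^\infty\!dz\,\rho_{mn}(z)\frac{M^4}{(z+M^2)^2}\,,\\
h_1(x)=\int_0^\infty\!\!\frac{z\,dz}{(z+1)^2(z+x)}=\frac{1-x+x\ln x}{(1-x)^2}\,,\qquad
h_0(x)=\int_0^\infty\!\!\frac{dz}{(z+1)^2(z+x)}=\frac{x-1-\ln x}{(1-x)^2}\,.
\end{gather}

\paragraph{Class I --} The vertex correction gives
\begin{equation}\label{eq:Ia}
{\cal L}_{\rm Ia}=\frac{\lambda''^*_{mnk}\lp_{ljk}}{M^2}\,\xi^a_{mn}F_{mn}\,
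[d_au][d_j\nu_l-V^*_{uj}u\,e_l]\,.
\end{equation}
It does not depend on $\tan\beta$, $\mu$ or the gaugino masses. Since $\rho_{mn}>0$, no choice of
spectrum makes it vanish. Up to terms proportional to light-quark masses, class Ib gives
\begin{equation}\label{eq:Ib}
{\cal L}_{\rm Ib}=\frac{\lambda''^*_{mnk}\lp_{ljk}}{M^2}\,
\frac{m_{u_m}V_{ma}V^*_{uj}}{8\pi^2v^2}\,h_1\!\left(\frac{m_{u_m}^2}{m_W^2}\right){\cal D}_{an}\,,
\qquad
{\cal D}_{an}=\varepsilon_{\alpha\beta\gamma}(u^\gamma\sigma^\rho d_{Rn}^\beta)(d_a^\alpha\,i\partial_\rho\nu_l)\,.
\end{equation}

\paragraph{Class II --} With $M_2$ the wino mass and $m_{\tilde L}$ the slepton mass,
\begin{align}
{\cal L}_{\rm IIa}&=\frac{\lambda''^*_{m12}\lp_{ljk}}{M^2}\,
\frac{g^2m_{u_m}m_{d_k}V_{mk}V^*_{uj}}{16\pi^2M^2}\,Z\,[d_Rs_R][u\,\nu_l]\,,\label{eq:II}\\
Z&=(M^2-X_u\mu\tan\beta)\int_0^\infty\!dz\,
\frac{z-M_2^*\mu^*\cot\beta}{(z+|M_2|^2)(z+|\mu|^2)}
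\left[\frac1{z+m_{\tilde L}^2}-\frac1{z+M^2}\right].\label{eq:Z}
\end{align}
This operator has dimension eight in the SM EFT. For $k=3$, however, it involves no light-quark
mass, and it reaches the products $\lpp_{m12}\lp_{lj3}$, for which class I does not exist. We have
dropped terms in which $g^2$ is replaced by the squared Yukawa coupling of $d_j$ or $e_l$. At
$\tan\beta=10$ these squared couplings are at most $6\%$ of $g^2$.

Class IIb carries three Yukawa couplings. It also needs one external momentum, because it has three
left-handed fields and one right-handed field. With $d_n$ the converted line and $m_N$ the nucleon
mass, power counting gives
$\lp\lpp\, m_{u_m}m_{d_k}m_{d_n}V_{mk}V_{un}\,m_N\tan^2\!\beta/(16\pi^2v^2M^4)$. For the inputs used
below this is at most about $2\%$ of the terms that we keep, and we neglect it.

\paragraph{Class III --} With $x_\mu=|\mu|^2/M^2$,
\begin{gather}
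{\cal L}_{\rm III}=-\frac{m_{d_j}X_d}{M^4}\,\lambda''^*_{mnj}\lambda'^*_{ljk}
\left\{\xi^a_{mn}G_{mn}\,[d_au][d_{Rk}\bar\nu_l]+\xi^a_{mk}G'_{mk}\,[d_au][d_{Rn}\bar\nu_l]\right\},
\label{eq:III}\\
G_{mn}=F_{mn}-\frac{\mu^*h_1(x_\mu)}{X_d\sin\beta\cos\beta}\,,\qquad
G'_{mk}=\frac12\tilde F_{mk}+\frac{\mu^*h_0(x_\mu)}{X_d\sin\beta\cos\beta}\,.\label{eq:G}
\end{gather}
The first term comes from triangles and the second from boxes. We do not compute class IV.

\subsection{Running from a High Scale}\label{sec:run}

Some products are not reached by Eqs.~(\ref{eq:tree})--(\ref{eq:III}). For them we use the
couplings induced by renormalization, an idea taken from Ref.~\cite{ADD}. The dependence on the
definition of the couplings, stressed in Ref.~\cite{CDD}, is real in this case. We therefore assume
that a single $\lp$ and a single $\lpp$ are present at a scale $\Lambda\gg M$, in the quark mass
basis of that scale. The soft terms remain universal at $M$.

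We keep only the top Yukawa coupling $Y_t$ in the flavor-dependent part of the running. The
superpotential evolves by wave-function renormalization alone. Apart from factors that do not depend
on down-type flavor, every $Q$ index is multiplied by a Hermitian matrix $S$, with
\begin{equation}
(S^2)_{pj}=\delta_{pj}-\kappa\,V_{tp}V^*_{tj}\,,\qquad
\kappa=1-\exp\left[-\frac1{8\pi^2}\int_M^\Lambda Y_t^2\,d\ln Q\right].
\end{equation}
The same $S$ acts on $\lp$ and on the down Yukawa matrix $Y_d$. A coupling to $Q_j$ thus stays
parallel to the $j$-th column of $Y_d$. It acquires no component along lighter doublets, up to
squared mass ratios. Two effects remain, which we give at leading order in $\kappa$.

First, the $(B+L)$-conserving amplitudes depend on $Y_d^\dagger\lp$, which becomes
$Y_d^\dagger S^2\lp$. In Eqs.~(\ref{eq:tree}) and (\ref{eq:III}) this means
\begin{equation}\label{eq:run1}
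m_{d_j}\lambda''^*_{mnj}\;\to\;\sum_p m_{d_p}\left(\delta_{pj}-\kappa V^*_{tp}V_{tj}\right)\lambda''^*_{mnp}\,.
\end{equation}
Second, $Y_d^\dagger Y_d$ becomes $Y_d^\dagger S^2Y_d$ and must be diagonalized again. The field
$d_{Rn}$ then contains a lighter mass eigenstate $d_{Ra}$ with an amplitude of modulus
\begin{equation}\label{eq:run2}
\theta_{an}=\kappa\,\frac{m_{d_a}}{m_{d_n}}\,|V_{ta}V_{tn}|\,,\qquad a<n\,.
\end{equation}
With $Y_t^2(M)\simeq0.72$ and $16\pi^2\,d\ln Y_t/d\ln Q\simeq-3$, one finds $\kappa\simeq0.15$ for
$\Lambda\simeq10^{16}$~GeV.

\subsection{Hadronic Matrix Elements}

For a pseudoscalar meson $\Pi$ and a light lepton, the width is \cite{Aoki,CDD}
\begin{equation}\label{eq:width}
\Gamma=\frac{m_N}{32\pi}\left(1-\frac{m_\Pi^2}{m_N^2}\right)^2|{\cal A}|^2\,,\qquad
{\cal A}=\eta\sum_\Omega C_\Omega W_\Omega\,.
\end{equation}
Here $C_\Omega$ is the coefficient of the operator $\Omega$, $W_\Omega$ its form factor at 2~GeV,
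and $\eta$ the QCD running factor \cite{AW}. Neutrino and antineutrino amplitudes do not interfere,
so each is bounded separately. With $\alpha_s=0.0885,\,0.108,\,0.225,\,0.30$ at 1~TeV, $m_t$, $m_b$
and 2~GeV,
\begin{equation}
\eta=\left(\tfrac{0.108}{0.0885}\right)^{2/7}\left(\tfrac{0.225}{0.108}\right)^{6/23}
\left(\tfrac{0.30}{0.225}\right)^{6/25}=1.37\,.
\end{equation}
The limits of Ref.~\cite{CDD} are normalized to $\eta=3.15$, and should be multiplied by $2.3$
before they are compared with ours.

\subsubsection{Operators without Derivatives}
We use the same lattice form factors \cite{Aoki} as Ref.~\cite{CDD}. They are listed in
Table~\ref{tab:in}, together with the limit $b$ on $|C_\Omega|\cdot(1~{\rm TeV})^2$ that follows from
Eq.~(\ref{eq:width}).

\begin{table}[h]
\begin{tabular}{|c|c|c|c||c|c||c|c|}
\hline
label & operator & mode & lifetime (yr) & \multicolumn{2}{c||}{$|W|$ (GeV$^2$)} & \multicolumn{2}{c|}{$b/10^{-25}$}\\
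 & & & & equal & opposite & equal & opposite\\
\hline\hline
$e$   & $[du][ue]$   & $p\to\pi^0e^+$ & $2.4\cdot10^{34}$ \cite{SKe}  & 0.134 & 0.131 & 0.537 & 0.549\\
$\pi$ & $[du][d\nu]$ & $n\to\pi^0\nu$ & $1.4\cdot10^{33}$ \cite{SKpi} & 0.134 & 0.131 & 2.22 & 2.27\\
$K_1$ & $[su][d\nu]$ & $p\to K^+\nu$  & $5.9\cdot10^{33}$ \cite{SKK}  & 0.041 & 0.049 & 4.79 & 4.01\\
$K_2$ & $[du][s\nu]$ & $p\to K^+\nu$  & $5.9\cdot10^{33}$             & 0.139 & 0.134 & 1.41 & 1.47\\
$K_3$ & $[ds][u\nu]$ & $p\to K^+\nu$  & $5.9\cdot10^{33}$             & 0.098 & 0.054 & 2.00 & 3.64\\
\hline
\end{tabular}
\caption{Lifetime limits at 90\% C.L., form factors and limits on single coefficients. ``Equal''
and ``opposite'' compare the chirality of the first quark pair with that of the third quark.}
\label{tab:in}
\end{table}

\subsubsection{The Derivative Operator}
The operator ${\cal D}_{an}$ couples $\partial_\mu\nu$ to
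${\cal N}^\mu_{yzi}=\varepsilon_{\alpha\beta\gamma}\,q^\alpha_{L\{y}\,(q_{Lz\}}^{\beta T}C\gamma^\mu q^\gamma_{Ri})$,
where the braces average over the two orderings of the flavors $y,z\in\{u,d,s\}$. Its leading chiral
realization is \cite{LMW,LMZ}
\begin{equation}\label{eq:chi}
{\cal N}^\mu_{yzi}\to\frac{c_3}{\Lambda_\chi}\left(g^{\mu\nu}-\tfrac14\gamma^\mu\gamma^\nu\right)
\frac12\left[(\omega\,iD_\nu{\cal B}_L\,\omega)_{yj}\,(\omega^2)_{zk}+(y\leftrightarrow z)\right]\varepsilon_{ijk}\,.
\end{equation}
Here $\omega=\exp(i\Phi/f_\pi)$ with $f_\pi=130$~MeV, and the baryon and meson octets are normalized
by ${\cal B}_{13}=p$ and $\Phi_{31}=K^-$. Those references estimate
$c_3/\Lambda_\chi\approx9\cdot10^{-3}$~GeV$^2$ by dimensional analysis.

This constant is in fact the normalization $f_N$ of the leading-twist nucleon distribution amplitude.
For a light-like vector $w$, with $\hat w=w\cdot\gamma$, the latter is defined up to a sign by
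\begin{equation}
\langle0|\varepsilon_{\alpha\beta\gamma}(u^{\alpha T}C\hat w\,u^\beta)\,\gamma_5\hat w\,d^\gamma|p(P)\rangle
=f_N\,(w\cdot P)\,\hat w\,u_p\,.
\end{equation}
The diquark equals $2u_L^TC\hat wu_R$. In the left-handed part of this equation, $u_L$ and $d_L$ are
projected on the same spinor component, so the operator is symmetric in their flavors. Hence
$\hat w\,w_\mu{\cal N}^\mu_{udu}$ has the matrix element $\pm\frac12f_N(w\cdot P)\hat wP_Lu_p$.
Eq.~(\ref{eq:chi}) gives the same structure with the coefficient $-\frac12c_3/\Lambda_\chi$, because
$\hat w^2=0$. At leading chiral order, therefore,
\begin{equation}
|c_3|/\Lambda_\chi=f_N\simeq3.5\cdot10^{-3}~{\rm GeV}^2\,,
\end{equation}
where the value is the lattice result at 2~GeV \cite{RQCD}.

In a baryon-pole graph for $p\to K^+\nu$, the virtual baryon carries the neutrino momentum $\ell$.
The vertex is then proportional to $\ell^2=0$, and only the contact term survives. Expanding
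Eq.~(\ref{eq:chi}) to first order in $\Phi$, the coefficient of $iK^-p/f_\pi$ is $\frac12$ for
${\cal N}_{uds}$ and $1$ for ${\cal N}_{usd}$. Since $P\cdot\ell=(m_N^2-m_K^2)/2$,
\begin{equation}\label{eq:WD}
|W_{{\cal D}_{21}}|=2\,|W_{{\cal D}_{12}}|=\frac{f_N\,(m_N^2-m_K^2)}{2f_\pi}=8.6\cdot10^{-3}~{\rm GeV}^3\,.
\end{equation}
This operator runs by only about $10\%$ \cite{LMZ}, and we set $\eta=1$ for it.

\section{Bounds on products of RpV couplings}\label{sec:bounds}

\subsection{Approximations}\label{sec:approx}

To turn the coefficients into numbers, we make the following choices:
\begin{itemize}
\item one product $\lp\lpp$ is considered at a time, and is quoted at the scale $M$;
\item the reference spectrum is $M=m_H=\mu=M_2=1$~TeV, $m_{\tilde L}=0.5$~TeV, $\tan\beta=10$ and
$A_{u,d}=0$;
\item quark masses in prefactors are taken at the top scale \cite{HZ}, namely
$m_{u,d,s}=1.2,\,2.6,\,51$~MeV and $m_{c,b,t}=0.60,\,2.7,\,162$~GeV;
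\item inside $\rho_{mn}$, where they act as thresholds, we use $m_c=1.27$~GeV and $m_b=4.18$~GeV,
with $m_W=80.4$~GeV;
\item $|V_{ud}|=|V_{cs}|=0.974$, $|V_{us}|=|V_{cd}|=0.225$, $|V_{ub}|=0.0037$, $|V_{cb}|=0.042$,
$|V_{td}|=0.0086$, $|V_{ts}|=0.041$ and $|V_{tb}|=1$.
\end{itemize}
Then $g^2=0.427$ and $Z=0.308$. The mixing parameters $r_j=m_{d_j}|X_d|/M^2$ are
$r_{1,2,3}=2.6\cdot10^{-5},\ 5.1\cdot10^{-4},\ 2.7\cdot10^{-2}$. The other factors are given in
Table~\ref{tab:loop}.

\begin{table}[h]
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
$mn$ & 21 & 22 & 23 & 31 & 32 & 33\\
\hline\hline
$|\xi^1_{mn}|/10^{-10}$ & 0.715 & 3.24 & 2.82 & 7.38 & 33.4 & 29.1\\
$|\xi^2_{mn}|/10^{-10}$ & 3.10 & 14.0 & 12.2 & 35.2 & 159 & 139\\
$F_{mn}$ & 38.2 & 38.2 & 27.8 & 5.11 & 5.11 & 5.11\\
$G_{mn}$ & 38.7 & 38.7 & 28.3 & 5.62 & 5.62 & 5.62\\
$G'_{mn}$ & 17.8 & 17.8 & 12.6 & 1.31 & 1.31 & 1.31\\
\hline
\end{tabular}
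\caption{Flavor factors and loop functions for the reference spectrum.}\label{tab:loop}
\end{table}

The residual scheme dependence can be gauged by moving the scale at which $\lpp_{1np}$ vanishes by
one unit of $\ln Q$. Eq.~(\ref{eq:run2}), with up and down quarks interchanged, gives
\begin{equation}
\left|\frac{\delta\lpp_{1np}}{\lpp_{mnp}}\right|\le\frac{m_u}{m_{u_m}}\sum_i
\frac{Y_{d_i}^2|V_{ui}V_{mi}|}{8\pi^2}\simeq1.4\cdot10^{-10}\ \ (m=2)\,,\qquad 8\cdot10^{-12}\ \ (m=3)\,.
\end{equation}
This is at most $5\%$ of $|\xi F|\ge2.7\cdot10^{-9}$.

Other uncertainties are larger. Form factors at the physical pion mass \cite{Yoo} are lower than
those of Table~\ref{tab:in} by up to about $30\%$. The scale of the quark masses is a two-loop
ambiguity of similar size for top loops. In charm loops we do not resum the QCD logarithms below
$m_W$. This is conservative, since $\rho_{mn}>0$ and both the masses and the color-antitriplet Fermi
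coupling grow toward low scales.

Charm loops with a light partner also have a long-distance part. Replacing the light propagator by
the quark condensate gives the estimate
$\delta F\approx16\pi^2|\langle\bar qq\rangle|/(3m_{d_n}m_c^2)$, with all quantities at a low scale.
This is positive, about $0.2F$ for a strange quark and several times $F$ for a down quark.

We mark with a dagger every bound that rests on a charm--down loop, or on a channel open to class Ib
or IV. \emph{A daggered bound follows from one term of the amplitude, and assumes that the other
terms do not cancel it.} All other bounds in the next two subsections use the full one-loop
amplitude, within the approximations stated.

\subsection{Nucleon Decays into a Meson and a Charged Lepton}

Only Eq.~(\ref{eq:Ia}) contributes here. From $p\to\pi^0e^+$, summing over repeated indices with
$m=2,3$,
\begin{equation}
\left|\lambda''^*_{mnk}\lp_{1jk}V^*_{uj}\,\xi^1_{mn}F_{mn}\right|<5.4\cdot10^{-26}
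\left(\frac{M}{1~{\rm TeV}}\right)^2\frac{1.37}{\eta}\,.
\end{equation}
For a single product, with any $j$ and any $k\ne n$, this becomes
\begin{equation}\label{eq:charged}
\begin{array}{c|ccc}
 & n=1 & n=2 & n=3\\ \hline
|\lpp_{2nk}\lp_{1jk}V_{uj}|< & \ 2.0\cdot10^{-17\,\dagger} & 4.3\cdot10^{-18} & 6.8\cdot10^{-18}\\
|\lpp_{3nk}\lp_{1jk}V_{uj}|< & 1.4\cdot10^{-17} & 3.1\cdot10^{-18} & 3.6\cdot10^{-18}
\end{array}
\end{equation}
For $l=2$, the limit of $1.6\cdot10^{34}$~yr on $p\to\pi^0\mu^+$ \cite{SKe} and the form factor
$0.119$~GeV$^2$ \cite{Aoki} give numbers larger by a factor $1.4$. All 72 of these products thus lie
below $10^{-14}$.

\subsection{Nucleon Decays into a Meson and a Neutrino}

The neutrino modes apply to all three lepton flavors, and the bounds are shown in
Table~\ref{tab:main}. Each entry is the relevant $b$ of Table~\ref{tab:in}, divided by the factor
that multiplies $\lp\lpp/M^2$ in Eq.~(\ref{eq:Ia}), (\ref{eq:II}) or (\ref{eq:III}). The entries of
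class Ib use Eqs.~(\ref{eq:Ib}) and (\ref{eq:WD}) with $|{\cal A}|<2.69\cdot10^{-32}$.

For example, $\lpp_{313}\lp_{l32}$ has $j=3$, $n=1$ and $k=2$. Class IV cannot reach the pion mode,
which receives only the box term of Eq.~(\ref{eq:III}). The bound is
$2.27\cdot10^{-25}/(r_3|\xi^1_{32}|G'_{32})=1.9\cdot10^{-15}$.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
 & $\lp_{l11}$ & $\lp_{l12}$ & $\lp_{l13}$ & $\lp_{l21}$ & $\lp_{l22}$ & $\lp_{l23}$ & $\lp_{l31}$ & $\lp_{l32}$ & $\lp_{l33}$\\
\hline\hline
 & Ia, $\pi$ & Ia, $K_1$ & IIa, $K_3$ & Ia, $K_2$ & Ia, $K_2$ & IIa, $K_3$ & Ib, ${\cal D}_{12}$ & Ib, ${\cal D}_{21}$ & IIa, $K_3$\\
$\lpp_{212}$ & 1.8[17] & 4.1[17]\dg & 6.6[15] & 1.1[17]\dg & 5.2[17]\dg & 2.9[14] & 3.0[14]\dg & 3.5[15]\dg & 1.7[12]\\
$\lpp_{312}$ & 1.3[17] & 2.7[17]\dg & 1.0[18] & 8.3[18]\dg & 3.7[17]\dg & 4.4[18] & 1.0[14]\dg & 1.1[15]\dg & 2.7[16]\\
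\hline
 & Ia, $K_1$ & III, $K_2$ & Ia, $K_1$ & Ia, $K_2$ & & Ia, $K_2$ & III, $K_1$ & III, $\pi$ & III, $K_1$\\
$\lpp_{213}$ & 1.4[17] & 7.1[13]\dg & 4.1[17]\dg & 1.8[17] & -- & 5.2[17]\dg & 8.5[16]\dg & 1.5[15] & 9.7[16]\\
$\lpp_{313}$ & 6.8[18] & 3.4[13]\dg & 2.7[17]\dg & 9.5[18] & -- & 3.7[17]\dg & 6.1[16] & 1.9[15] & 8.1[16]\\
\hline
 & & Ia, $K_1$ & Ia, $\pi$ & III, $\pi$ & Ia, $K_2$ & Ia, $K_2$ & III, $\pi$ & III, $K_2$ & III, $K_2$\\
$\lpp_{223}$ & -- & 1.4[17] & 1.8[17] & 5.6[14] & 1.8[17] & 1.1[17]\dg & 6.7[16] & 3.0[16] & 1.5[15]\\
$\lpp_{323}$ & -- & 6.8[18] & 1.3[17] & 2.7[14] & 9.5[18] & 8.3[18]\dg & 4.5[16] & 2.3[16] & 1.4[15]\\
\hline
\end{tabular}
\caption{One-loop upper bounds on $|\lpp_{mnp}\lp_{ljk}|$ for $l=1,2,3$ and the reference spectrum.
The notation $x[y]$ stands for $x\cdot10^{-y}$. The first line of each block gives the class of
diagrams and the operator. Daggers are explained in Sec.~\ref{sec:approx}.}
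\label{tab:main}
\end{table}

The table covers 150 products, and 141 of the bounds are below $10^{-13}$. Of the 150, 93 carry no
dagger, and Eq.~(\ref{eq:charged}) supplies undaggered bounds for 24 more. Up to the loop functions,
the bounds scale as $M^2$ in class I, as $M^4/|Z|$ in class II, and as $M^4/|X_d|$ in class III.

Two examples show the gain over Ref.~\cite{SV}, whose tree-level normalization is $10^{-24}$. For
$\lpp_{213}\lp_{l11}$, its Eq.~(7) gives the suppression factor $|\xi^1_{23}|$ and hence the bound
$4\cdot10^{-15}$, against $1.4\cdot10^{-17}$ here. For $\lpp_{312}\lp_{l13}$, its Eq.~(9) gives a
bound of about $10^{-13}$ at $\tan\beta=10$, against $1.0\cdot10^{-18}$ here. In both cases newer
lifetimes and form factors account for a factor of only two to three. The rest comes from the
amplitudes.

\subsection{The Remaining Products}

For $m=1$, Eq.~(\ref{eq:tree}) gives a neutrino mode to ten flavor combinations. These are
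$\lpp_{112}$ with $jk=11,12,21,22$, $\lpp_{113}$ with $jk=13,23,31,32$, and $\lpp_{123}$ with
$jk=13,31$. The weakest of their bounds is $2.22\cdot10^{-25}/r_2=4\cdot10^{-22}$, for
$\lpp_{112}\lp_{l21}$.

For the other seventeen combinations, and for the gaps in Table~\ref{tab:main}, we adopt the
high-scale hypothesis of Sec.~\ref{sec:run}. Table~\ref{tab:run} lists the channel used and the
largest term that Eqs.~(\ref{eq:run1}) and (\ref{eq:run2}) generate in it. These are
leading-logarithmic results, without threshold corrections at $M$ or flavor mixing below $M$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
product & factor & operator & bound & product & factor & operator & bound\\
\hline\hline
$\lpp_{112}\lp_{l13}$ & $r_1\theta_{13}$ & $K_1$ & 1.5[14] & $\lpp_{123}\lp_{l11}$ & $r_3\kappa_d$ & $K_1$ & 1.4[20]\\
$\lpp_{112}\lp_{l23}$ & $r_2\theta_{23}$ & $K_2$ & 2.4[18] & $\lpp_{123}\lp_{l21}$ & $r_3\kappa_s$ & $K_1$ & 2.9[21]\\
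$\lpp_{112}\lp_{l31}$ & $r_2\kappa_s$ & $\pi$ & 7.1[20] & $\lpp_{123}\lp_{l12}$ & $\theta_{23}$ & $K_1$ & 3.5[21]\\
$\lpp_{112}\lp_{l32}$ & $r_2\kappa_s$ & $K_2$ & 4.5[20] & $\lpp_{123}\lp_{l22}$ & $\theta_{13}$ & $K_2$ & 1.2[19]\\
$\lpp_{112}\lp_{l33}$ & $r_2\kappa_s\theta_{23}$ & $K_2$ & 3.9[16] & $\lpp_{123}\lp_{l23}$ & $\theta_{12}$ & $K_2$ & 5.4[20]\\
$\lpp_{113}\lp_{l11}$ & $r_3\kappa_d$ & $\pi$ & 6.4[21] & $\lpp_{123}\lp_{l32}$ & $r_3\theta_{12}$ & $K_1+K_2$ & 1.5[18]\\
$\lpp_{113}\lp_{l12}$ & $r_3\kappa_d$ & $K_2$ & 4.1[21] & $\lpp_{123}\lp_{l33}$ & $r_3\theta_{13}$ & $K_1$ & 1.4[17]\\
$\lpp_{113}\lp_{l21}$ & $r_3\kappa_s$ & $\pi$ & 1.3[21] & $\lpp_{m13}\lp_{l22}$ & $r_3\kappa_s|\xi^1_{m2}|G'_{m2}$ & $\pi$ & 2.4[13], 3.1[13]\\
$\lpp_{113}\lp_{l22}$ & $r_3\kappa_s$ & $K_2$ & 8.5[22] & $\lpp_{m13}\lp_{l12}$ & $r_3\kappa_d|\xi^1_{m2}|G'_{m2}$ & $\pi$ & 1.1[12], 1.5[12]\\
$\lpp_{113}\lp_{l33}$ & $r_3\theta_{23}$ & $K_2$ & 4.5[20] & $\lpp_{m23}\lp_{l11}$ & $r_3\kappa_d|\xi^1_{m2}|G_{m2}$ & $\pi$ & 5.2[13], 3.5[13]\\
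\hline
\end{tabular}
\caption{Bounds induced by running, for $\kappa=0.15$, with $\kappa_d=\kappa|V_{td}|$ and
$\kappa_s=\kappa|V_{ts}|$. The factor multiplies $\lp\lpp/M^2$. Pairs of numbers refer to $m=2,3$.}
\label{tab:run}
\end{table}

The running matters for two types of entries in Table~\ref{tab:main}, where it lets sbottom mixing
compete with that of a lighter squark. For $\lpp_{m23}\lp_{l21}$ it adds a term about half as large
as the one-loop term or smaller, so that the bound weakens by at most a factor of about two. For
$\lpp_{m13}\lp_{l12}$ the two terms are comparable in the kaon mode. We then use the pion mode,
which is included in Table~\ref{tab:run}. Altogether, for the reference spectrum and $\kappa=0.15$,
\begin{equation}\label{eq:all}
|\lp_{ljk}\lpp_{mnp}|\lesssim2\cdot10^{-12}\qquad\text{for all 243 products.}
\end{equation}
The daggered entries that enter this statement are at most $3\cdot10^{-14}$. They could violate it
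only through a cancellation at the $2\%$ level.

The weakest case is $\lpp_{212}\lp_{l33}$. It relies on $Z$, which vanishes for special spectra such
as $m_{\tilde L}=M$. For such spectra the box term of Eq.~(\ref{eq:III}) still limits
$\lpp_{m12}\lp_{lj3}$ in the kaon mode, with a dagger. The bounds are $1.6\cdot10^{-12}$ for $j=1$,
$5\cdot10^{-14}$ for $j=2$ and, after running, $8\cdot10^{-12}$ for $j=3$.

\section{Conclusions}

Loop-induced nucleon decay constrains the charm and top couplings $\lpp_{2np}$ and $\lpp_{3np}$ in
a way that is practically independent of their renormalization conditions. Our one-loop matching
extends the calculated limits on their products with $\lp$ from six to 150. The $W$ logarithm in
charm loops and the chargino loop of Eq.~(\ref{eq:II}) strengthen individual limits by up to two and
five orders of magnitude, respectively, relative to the existing estimates. The relation
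$|c_3|/\Lambda_\chi=f_N$ is independent of supersymmetry, and applies to any model that generates
the derivative operators.

The gain in the worst case is more modest. Eq.~(\ref{eq:all}) should be compared with the estimate
$10^{-11}$ of Ref.~\cite{SV}, which also invokes high-scale running. The factor of five between them
is about what newer data alone would give. The progress there is that the number follows from
explicit amplitudes.

We have not obtained scheme-independent limits on the twelve products $\lpp_{m13}\lp_{l22}$ and
$\lpp_{m23}\lp_{l11}$ with $m=2,3$, nor on the products with $m=1$ that lack a tree-level amplitude.
The former require the graphs of class IV. Removing the daggers would also need lattice matrix
elements of the derivative operator and of the six-fermion operators generated by a virtual charm
quark.

\appendix

\section{Feynman Rules}\label{ap:FR}

The metric is $(+,-,-,-)$. Chirality-preserving propagators are $iq\cdot\sigma/(q^2-m^2)$ and
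$iq\cdot\bar\sigma/(q^2-m^2)$, and chirality-flipping ones are $im/(q^2-m^2)$ \cite{DHM}. We define
$v_u=v\sin\beta$, $v_d=v\cos\beta$, $Y_{u_i}=m_{u_i}/v_u$, $Y_{d_i}=m_{d_i}/v_d$ and
$g^2=2m_W^2/v^2$. The vertices needed are
\begin{align}
{\cal L}\ni{}&-\lambda''^*_{mnp}\varepsilon_{\alpha\beta\gamma}
\left[(u_{Rm}^\alpha d_{Rn}^\beta)\tilde d_{Rp}^\gamma
+\tfrac12\tilde u_{Rm}^\alpha(d_{Rn}^\beta d_{Rp}^\gamma)
+m_{d_p}\tilde u_{Rm}^\alpha\tilde d_{Rn}^\beta\tilde d_{Lp}^\gamma\right]\nonumber\\
&-\lp_{ljk}\left[\tilde d_{Rk}^*(\nu_ld_j-V^*_{ij}e_lu_i)+\tilde d_{Lj}(\nu_ld^c_k)
-V^*_{ij}\tilde e_{Ll}(u_id^c_k)\right]\nonumber\\
&+Y_{u_i}V_{ij}\left[H_u^+(u^c_id_j)+\tilde u_{Ri}^*(\tilde H_u^+d_j)\right]
+Y_{d_j}V^*_{ij}\left[H_d^-(d^c_ju_i)+\tilde d_{Rj}^*(\tilde H_d^-u_i)+\tilde u_{Li}(\tilde H_d^-d^c_j)\right]\nonumber\\
&-\frac g{\sqrt2}W^+_\mu\left(V_{ij}u_i^\dagger\bar\sigma^\mu d_j+\nu_l^\dagger\bar\sigma^\mu e_l\right)
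-g\left[V_{ij}\tilde u_{Li}^*(\tilde W^+d_j)+V^*_{ij}\tilde d_{Lj}^*(\tilde W^-u_i)+\tilde e_{Ll}^*(\tilde W^-\nu_l)\right]\nonumber\\
&-m_{u_i}X_u\tilde u_{Ri}^*\tilde u_{Li}-m_{d_i}X_d\tilde d_{Ri}^*\tilde d_{Li}\nonumber\\
&-M_2\tilde W^+\tilde W^--\mu\tilde H_u^+\tilde H_d^--gv_u\tilde H_u^+\tilde W^--gv_d\tilde H_d^-\tilde W^+
+{\rm h.c.}\label{eq:FR}
\end{align}
The cubic scalar vertex in the first line comes from the $F$-term of $D^c_p$. The charged scalars
are $H_u^+=\sin\beta\,G^++\cos\beta\,H^+$ and $H_d^{-*}=-\cos\beta\,G^++\sin\beta\,H^+$. With gauge
parameter $\zeta$,
\begin{equation}
\langle H_u^+H_d^-\rangle=\sin\beta\cos\beta\left[\frac i{q^2-m_H^2}-\frac i{q^2-\zeta m_W^2}\right].
\end{equation}
Let $D_2=q^2-|M_2|^2$ and $D_\mu=q^2-|\mu|^2$. To first order in $v$, the mixed chargino
propagators are
\begin{equation}\label{eq:chprop}
\langle\tilde H_u^+\tilde W^-\rangle=\frac{ig\,(v_uq^2+v_dM_2^*\mu^*)}{D_2D_\mu}\,,\qquad
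\langle\tilde H_d^{-\dagger}\tilde W^-\rangle=\frac{ig\,q\cdot\bar\sigma\,(v_dM_2^*+v_u\mu)}{D_2D_\mu}\,.
\end{equation}

\section{Evaluation of the Loops}\label{ap:loops}

External momenta are set to zero, except in class Ib. After Wick rotation, $q^2=-z$ and
$\int d^4q/(2\pi)^4=\frac i{16\pi^2}\int z\,dz$. Each RpV Yukawa vertex has exactly one scalar leg.
Together with the list of Sec.~\ref{sec:class}, this fixes the graphs below.

\subsection{Class Ia}
A charged scalar acts on the two quark lines as
\begin{equation}
u_{Rm}\to-\frac{Y_{u_m}V_{ma}H_u^+\,q\cdot\bar\sigma\,d_a}{q^2-m_{u_m}^2}\,,\qquad
d_{Rn}\to\frac{Y_{d_n}V^*_{un}H_d^-\,q\cdot\bar\sigma\,u}{q^2-m_{d_n}^2}\,,
\end{equation}
and a $W$ boson as
\begin{equation}\label{eq:Wsub}
u_{Rm}\to\frac g{\sqrt2}\frac{m_{u_m}V_{ma}W^+_\mu\bar\sigma^\mu d_a}{q^2-m_{u_m}^2}\,,\qquad
d_{Rn}\to\frac g{\sqrt2}\frac{m_{d_n}V^*_{un}W^-_\mu\bar\sigma^\mu u}{q^2-m_{d_n}^2}\,.
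\end{equation}
We use $(\bar\sigma^\mu d_a)(\bar\sigma^\nu u)=-d_a\sigma^\mu\bar\sigma^\nu u$ and add the Higgs,
Goldstone and $W$ graphs in this order:
\begin{align}
(u_{Rm}d_{Rn})\to{}&16\pi^2\xi^a_{mn}(d_au)\int\!\frac{d^4q}{(2\pi)^4}\,
\frac i{(q^2-m_{u_m}^2)(q^2-m_{d_n}^2)}\nonumber\\
&\times\left[\frac{q^2}{q^2-m_H^2}-\frac{q^2}{q^2-\zeta m_W^2}
+\left(\frac{4m_W^2-q^2}{q^2-m_W^2}+\frac{q^2}{q^2-\zeta m_W^2}\right)\right]
=\xi^a_{mn}(d_au)\int_0^\infty\!dz\,\rho_{mn}(z)\,.\label{eq:bos}
\end{align}
Each quark keeps its color, and $\zeta$ cancels in the integrand. This is the type of vertex
correction studied in Refs.~\cite{CRS,FPZ}. Inserting it in the first term of Eq.~(\ref{eq:tree})
gives Eq.~(\ref{eq:Ia}). The corresponding chargino graph would need a vertex with three
right-handed squarks, which is a soft RpV term.

As a check, $F_{mn}$ grows as $\ln m_H^2$ with unit coefficient. This reproduces the mixing of
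$Q^{duq\ell}$ into $Q^{qqq\ell}$ found in Ref.~\cite{Alonso}.

\subsection{Class III}
Applying Eq.~(\ref{eq:bos}) to the pair $u_{Rm}d_{Rn}$ in the second term of Eq.~(\ref{eq:tree})
gives the term $F_{mn}$ of Eq.~(\ref{eq:G}).

For the pair $u_{Rm}d_{Rk}$, the loop momentum also flows through the two squark propagators, which
supplies the weight $M^4/(z+M^2)^2$. After angular averaging, every graph has the spin structure
$\bar\sigma^\mu d_a\otimes\bar\sigma_\mu u$. The Fierz identity
\begin{equation}\label{eq:fierz}
(\chi_1^\dagger\bar\sigma^\mu d_a)(\chi_2^\dagger\bar\sigma_\mu u)=2(\chi_1^\dagger\chi_2^\dagger)(d_au)
\end{equation}
now replaces the factor $-4(d_au)$ of the triangle, so that the ratio is $-\frac12$. Reordering the
color indices gives another sign, and the result is the term $\frac12\tilde F_{mk}$. The ratio $2:1$
between triangle and box agrees with the mixing of $Q^{uddN}$ into $Q^{qqdN}$ in
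Ref.~\cite{Alonso}, with $\bar\nu$ in the role of $N$.

Higgsino exchange acts on a pair of squarks as
\begin{align}
\tilde u_{Rm}\tilde d_{Rn}&\to Y_{u_m}Y_{d_n}V_{ma}V^*_{un}(d_au)\int\!\frac{d^4q}{(2\pi)^4}
\frac{i\mu^*}{(q^2-M^2)^2D_\mu}\nonumber\\
&=\frac{\xi^a_{mn}\,\mu^*}{\sin\beta\cos\beta}\,(d_au)\int_0^\infty\!\frac{z\,dz}{(z+M^2)^2(z+|\mu|^2)}\,.
\label{eq:hig}
\end{align}
Such a pair arises in two ways. One is the cubic $F$-term vertex followed by $\tilde d_{Lj}$
exchange. The other is the exchange of a quark $d_j$, with a mass insertion, between the two RpV
vertices. These subgraphs give
\begin{equation}
m_{d_j}\lambda''^*_{mnj}\lambda'^*_{ljk}\,\varepsilon_{\alpha\beta\gamma}\,\tilde u_{Rm}^\alpha
\left[\frac1{M^2}\,\tilde d_{Rn}^\beta(d_{Rk}^\gamma\bar\nu_l)
-\frac1z\,\tilde d_{Rk}^\beta(d_{Rn}^\gamma\bar\nu_l)\right].
\end{equation}
The relative sign can be checked in the supersymmetric limit at zero momentum. Both denominators
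then become $m_{d_j}^2$, and the two terms are components of one superpotential operator.
Eq.~(\ref{eq:hig}) turns them into the $h_1$ and $h_0$ terms of Eq.~(\ref{eq:G}).

\subsection{Class IIa}
Both down-type legs of the $\lpp$ vertex are external, so we need the effective vertex
$\tilde u_{Rm}^*(u\nu_l)$. A $W$ emitted from the squark line couples in proportion to $q_\mu$. Its
attachments to the two terms of $\nu_ld_j-V^*_{uj}e_lu$ then cancel for massless fermions. Charged
scalars, and higgsinos at the $Q_j$ or lepton end, give the Yukawa-suppressed terms mentioned after
Eq.~(\ref{eq:Z}). There remain the graphs with a wino at that end. Squark and slepton exchange give
\begin{equation}\label{eq:sfer}
g\,\lp_{ljk}V^*_{uj}\left[\frac{(\nu_ld^c_k)(\tilde W^-u)}{z+M^2}
-\frac{(u\,d^c_k)(\tilde W^-\nu_l)}{z+m_{\tilde L}^2}\right].
\end{equation}
The fields $d^c_k$ and $\tilde W^-$ are joined at one of three vertices:
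$\tilde u_{Rm}^*(\tilde H_u^+d_k)$, $\tilde u_{Lm}^*(\tilde W^+d_k)$ or
$\tilde u_{Lm}^*(\tilde H_d^{-\dagger}d_{Rk})$. In the last two, left-right mixing gives
$\tilde u_{Lm}^*\to-m_{u_m}X_u\tilde u_{Rm}^*/M^2$. With Eq.~(\ref{eq:chprop}), the contraction
$\langle d^c_k\tilde W^-\rangle$ is the unit spinor matrix times
\begin{align}
&\frac{-ig\,m_{u_m}m_{d_k}V_{mk}\,\tilde u_{Rm}^*}{D_2D_\mu}
\left[\left(1+\frac{M_2^*\mu^*\cot\beta}{q^2}\right)+\frac{X_uM_2^*D_\mu}{M^2q^2}
-\frac{X_u(M_2^*+\mu\tan\beta)}{M^2}\right]\nonumber\\
&\qquad=\frac{-ig\,m_{u_m}m_{d_k}V_{mk}\,\tilde u_{Rm}^*}{D_2D_\mu}
\left(1-\frac{X_u\mu\tan\beta}{M^2}\right)\left(1+\frac{M_2^*\mu^*\cot\beta}{q^2}\right).
\end{align}
Both terms of Eq.~(\ref{eq:sfer}) thus reduce to $(u\nu_l)$. We integrate over $q$ and replace
$\tilde u_{Rm}^{*\gamma}$ by $-\lambda''^*_{m12}\varepsilon_{\alpha\beta\gamma}(d_R^\alpha s_R^\beta)/M^2$.
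This gives Eqs.~(\ref{eq:II}) and (\ref{eq:Z}).

\subsection{Class Ib}
We work in Feynman gauge. At order $1/M^2$, scalar and higgsino exchange carry a further small
Yukawa coupling, so that only $W$ exchange remains. Let $p_a$ and $p_u$ be the incoming momenta of
$d_a$ and $u$. When the $W$ ends on $d_j$, we combine Eq.~(\ref{eq:Wsub}) with
$d_j\to gV^*_{uj}W^-_\mu\,q\cdot\sigma\bar\sigma^\mu u/(\sqrt2\,q^2)$. By Eq.~(\ref{eq:fierz}), and
with color indices suppressed, the tree-level operator becomes
\begin{equation}
g^2m_{u_m}V_{ma}V^*_{uj}\,(\nu_l\sigma_\rho d_{Rn})(d_au)\int\!\frac{d^4q}{(2\pi)^4}\,
\frac{-iq^\rho}{q^2\,[(q-p_a-p_u)^2-m_{u_m}^2]\,[(q-p_u)^2-m_W^2]}\,.
\end{equation}
We expand to first order in the momenta. The quark propagator gives a term proportional to
$(p_a+p_u)^\rho$, which becomes proportional to $m_{d_n}$ after integration by parts and use of the
field equations. The $W$ propagator gives
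$-p_u^\rho\,h_1(m_{u_m}^2/m_W^2)/(32\pi^2m_W^2)$. This multiplies the operator
${\cal D}'=(\nu_l\sigma^\rho d_{Rn})(d_a\,iD_\rho u)$.

The graph in which the $W$ ends on the lepton follows by exchanging $u$ and $\nu_l$ and changing the
sign. The sum is therefore proportional to ${\cal D}_{an}-{\cal D}'$. A Fierz rearrangement and the
field equations of $u$ and $\nu_l$ give
\begin{equation}
{\cal D}_{an}+{\cal D}'=-(d_a\sigma^\rho d_{Rn})\,iD_\rho(u\nu_l)+O(m_u)\,.
\end{equation}
Integration by parts shows that this is also proportional to light-quark masses. Hence
${\cal D}_{an}-{\cal D}'\simeq2{\cal D}_{an}$, which yields Eq.~(\ref{eq:Ib}).

\end{document}
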